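\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{A short proof of Moreira's theorem on sums and products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Moreira proved that every finite coloring of $\N$ contains a monochromatic set $\{x,x+y,xy\}$, and more generally a large family of patterns built from products and polynomial shifts.
We deduce the full theorem from the ordinary polynomial van der Waerden theorem by one short induction and the pigeonhole principle.
The proof uses no dynamics, no ultrafilters and no notion of large set.
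It also gives a tower-type bound for $\{x,x+y,xy\}$, and it works in every infinite integral domain.
\end{abstract}
\maketitle

\section{Introduction}
In this note we give a short proof that every finite coloring of $\N=\{1,2,\dots\}$ has a monochromatic set $\{x,x+y,xy\}$.
The same argument, at no extra cost, proves the main theorem of \cite{Moreira} in full.

\subsection{Background and earlier proofs}
The search for monochromatic sums and products goes back to work of Graham and Hindman in the 1970s (see \cite{Hindman}).
Even the pattern $\{x+y,xy\}$ was open until Moreira \cite{Moreira} proved Theorem~\ref{thm_main} below.
He transferred the problem to an action of the affine semigroup on a space of ultrafilters, and there applied the polynomial van der Waerden theorem of Bergelson and Leibman \cite{BL96} repeatedly.

For $\{x,x+y,xy\}$, Moreira also gave an elementary proof, and noted that it adapts to the general case \cite[Section 5]{Moreira}.
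That proof alternately shrinks and dilates a piecewise syndetic set.
It needs three facts about such sets: they survive finite partitions, they survive dilations, and they satisfy a stronger van der Waerden theorem in which the set of starting points is again piecewise syndetic.
Bowen \cite{Bowen} rearranged the argument so that the second fact is not needed; see also \cite{HS} for a refinement of Moreira's result.

Alweiss \cite{Alweiss} found a proof without piecewise syndetic sets, for shifts that are polynomial in all of the variables.
He applies the polynomial van der Waerden theorem in a semiring of formal polynomials.
Each step moves the base point, and a hierarchy of size parameters ensures that the conditions from earlier steps survive the move.

More recently, analytic methods have given density theorems and bounds for some patterns in two variables \cite{Richter,GS,RT}, and a proof of Hindman's conjecture on finite sums and products has been announced \cite{OpenAI}.
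None of these statements contains Theorem~\ref{thm_main}, and we do not use them.

\subsection{The main result}
We prove the following.

\begin{theorem}[Moreira {\cite[Theorem 1.4]{Moreira}}]\label{thm_main}
Let $s\in\N$. For $1\le k\le s$, let $F_k$ be a finite set of maps $\N^k\to\Z$, each of which becomes a polynomial with zero constant term whenever its first $k-1$ arguments are fixed.
Then every finite coloring of $\N$ has a color class $C$ such that
\begin{equation}\label{eq_pattern}
\{x_0\cdots x_s\}\cup\big\{x_0\cdots x_j+f(x_{j+1},\dots,x_i):0\le j<i\le s,\ f\in F_{i-j}\big\}\subset C
\end{equation}
for infinitely many $(x_0,\dots,x_s)\in\N^{s+1}$.
\end{theorem}

The only result our proof quotes is the polynomial van der Waerden theorem for colorings of $\N$ (Theorem~\ref{thm_pvdw}).
Moreira quotes it too, and any proof must quote or reprove it, since it is contained in the case $s=1$.
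For $\{x,x+y,xy\}$ the classical van der Waerden theorem is enough.

We look for many multiples $ax$ of one number $x$, with the multipliers $a$ forming a chain under divisibility, whose colors are unchanged by the relevant shifts.
The pigeonhole principle then finishes the proof.
This plan is Moreira's, and it is explicit in \cite[Section 3]{Alweiss}.
We also borrow two devices: coloring a number by the colors of its multiples, as in \cite{Bowen,AlweissQ}, and coloring whole blocks, as in van der Waerden's original proof \cite{vdW}.

The simplification comes from reversing the order of the choices.
In \cite{Moreira,Bowen,Alweiss} the multipliers are chosen from the smallest to the largest, so each step has to leave a large supply of base points for the later steps.
We choose the largest multiplier \emph{first}, in such a way that it suits every possible choice of the smaller ones.
There is then no supply to maintain and no earlier condition to check again.

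Section~\ref{sec_notation} fixes notation.
Section~\ref{sec_reduction} reduces Theorem~\ref{thm_main} to a proposition about chains, which is proved in Section~\ref{sec_proof}.
The last two sections contain by-products and are not needed for Theorem~\ref{thm_main}.

\section{Notation and conventions}\label{sec_notation}
Write $[N]=\{1,\dots,N\}$ and $t+[N]=\{t+1,\dots,t+N\}$.
Fix $s$ and $F_1,\dots,F_s$ as in Theorem~\ref{thm_main}.
The polynomials in that statement take integer values on $\N$, so their coefficients are rational.
Fix also a coloring $\chi:\N\to[r]$, and extend it to $\Z$ by giving all non-positive integers the new color $0$.

\begin{definition}
A \emph{chain} is a finite subset of $\N$ in which each element divides all larger ones.
For $x\in\Z$ and a chain $A$, the pair $(x,A)$ is \emph{stable} if
\begin{equation}\label{eq_stable}
\chi\left(a_0x+f\Big(\frac{a_1}{a_0},\dots,\frac{a_k}{a_{k-1}}\Big)\right)=\chi(a_0x)
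\end{equation}
for all $k\in[s]$, all $f\in F_k$ and all $a_0<\dots<a_k$ in $A$ (not necessarily consecutive).
\end{definition}

\section{Reducing Theorem \ref{thm_main} to a statement about chains}\label{sec_reduction}

\begin{proposition}\label{prop_chain}
For every $n\in\N$ there is $N\in\N$ with the following property: for every $t\in\Z$ there is a stable pair $(x,A)$ with $x\in t+[N]$, $A\subset[N]$ and $|A|=n$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Apply Proposition~\ref{prop_chain} with $n=rs+1$ and any $t\ge0$.
By the pigeonhole principle there are $a_0<\dots<a_s$ in $A$ such that $a_0x,\dots,a_sx$ lie in one color class $C\subset\N$.
Put $x_0=a_0x$, and $x_j=a_j/a_{j-1}$ for $j\in[s]$.
Then $x_0\cdots x_j=a_jx\in C$ for every $j$.
For $j<i$ and $f\in F_{i-j}$, equation \eqref{eq_stable} applied to $a_j<\dots<a_i$ gives $x_0\cdots x_j+f(x_{j+1},\dots,x_i)\in C$.
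Thus \eqref{eq_pattern} holds.
Since $x_0>t$ and $t$ is arbitrary, we obtain infinitely many tuples, and one of the $r$ classes serves for infinitely many of them.
\end{proof}

\section{Proof of Proposition \ref{prop_chain}}\label{sec_proof}

\subsection{The finite form of the polynomial van der Waerden theorem}

\begin{theorem}[Bergelson and Leibman \cite{BL96}; see \cite{Walters} for a combinatorial proof]\label{thm_pvdw}
Let $P\subset\Z[X]$ be a finite set of polynomials vanishing at $0$.
For every finite coloring of $\N$ there are $u,y\in\N$ such that $u$ and all the numbers $u+p(y)$, $p\in P$, lie in one color class.
\end{theorem}

The usual compactness argument puts this in finite form.

\begin{corollary}\label{cor_finite}
Let $P\subset\Q[X]$ be a finite set of polynomials vanishing at $0$, and let $q,m\in\N$.
There is $W\in\N$ such that, for every $q$-coloring $\tau$ of $\Z$ and every $t\in\Z$, some $u\in t+[W]$ and some multiple $z\in[W]$ of $m$ satisfy
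\begin{equation}\label{eq_vdw}
p(z)\in\Z\quad\text{and}\quad\tau\big(u+p(z)\big)=\tau(u)\qquad\text{for all }p\in P.
\end{equation}
\end{corollary}

\begin{proof}
Choose $D\in m\N$ such that $p(DX)\in\Z[X]$ for all $p\in P$.
By Theorem~\ref{thm_pvdw}, every $\tau$ satisfies \eqref{eq_vdw} for some $(u,z)\in\N\times D\N$.
Each such pair serves an open subset of the compact space $[q]^\Z$, so finitely many pairs serve all $\tau$.
Let $W$ bound their entries.
This settles $t=0$, and for other $t$ we use the coloring $\tau(t+\cdot)$.
\end{proof}

\subsection{The idea}
For $\{x,x+y,xy\}$, stability says that $\chi(ax+a'/a)=\chi(ax)$ for all $a<a'$ in $A$.
To put a new element $z$ on top of $A$, we therefore need
\[
\chi\big(a(x+z/a^2)\big)=\chi(ax)\qquad\text{for all }a\in A.
\]
By induction we can find $A$ inside $[N]$, with $x$ inside any block of $N$ consecutive integers that we like.
So we first use van der Waerden's theorem to find $z$ and a block such that this equation holds for \emph{every} $a\in[N]$ and \emph{every} $x$ in the block.
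Only then do we choose $x$ and $A$.

\subsection{The induction}

\begin{proof}[Proof of Proposition~\ref{prop_chain}]
For $n=1$ take $N=1$, $A=\{1\}$ and $x=t+1$; condition \eqref{eq_stable} is vacuous.

Suppose that $N$ works for $n$.
Color each $u\in\Z$ by the table
\[
\tau(u)=\Big(\chi\big(a(u+b)\big)\Big)_{a,b\in[N]}.
\]
Let $P\subset\Q[X]$ be the finite set of all polynomials
\begin{equation}\label{eq_poly}
p(X)=\frac1{a_0}\,f\Big(\frac{a_1}{a_0},\dots,\frac{a_{k-1}}{a_{k-2}},\frac{X}{a_{k-1}}\Big),
\end{equation}
where $k\in[s]$, $f\in F_k$, and $a_0<\dots<a_{k-1}$ is a chain in $[N]$.
(For $k=1$ this means $f(X/a_0)/a_0$.)
They all vanish at $0$.
Let $W$ be given by Corollary~\ref{cor_finite} with $q=(r+1)^{N^2}$ and $m=(N+1)!$.
We show that $W+N$ works for $n+1$.

Given $t\in\Z$, first choose $u\in t+[W]$ and a multiple $z\in[W]$ of $(N+1)!$ satisfying \eqref{eq_vdw}.
Then use the induction hypothesis, with $u$ in place of $t$, to choose a stable pair $(x,A)$ with $x=u+b$, $b\in[N]$, $A\subset[N]$ and $|A|=n$.
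We have $x\in t+[W+N]$, and $A\cup\{z\}\subset[W+N]$ is a chain of size $n+1$ with largest element $z$.

The only new instances of \eqref{eq_stable} for $(x,A\cup\{z\})$ are those with $a_k=z$.
In such an instance, with $p$ as in \eqref{eq_poly}, the two sides of \eqref{eq_stable} are
\[
\chi\big(a_0(u+p(z)+b)\big)\qquad\text{and}\qquad\chi\big(a_0(u+b)\big).
\]
These are the $(a_0,b)$ entries of $\tau(u+p(z))$ and $\tau(u)$, so they agree by \eqref{eq_vdw}.
\end{proof}

This completes the proof of Theorem~\ref{thm_main}.

\section{A quantitative application}\label{sec_bound}
The number $N$ constructed above depends only on $n$, $r$ and the sets $F_k$, and not on $\chi$.
Hence the proof gives bounds.
Alweiss \cite{Alweiss} obtained a primitive recursive bound for $\{x,x+y,xy\}$, and Green and Sawhney \cite{GS} obtained a doubly exponential one for the smaller pattern $\{x+y,xy\}$.

\begin{corollary}
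For each $r\in\N$ there is $T$, at most a tower of twos of height $O(r)$, such that every $r$-coloring of $[T]$ has a monochromatic set $\{x,x+y,xy\}$ with $x>y\ge2$.
\end{corollary}

\begin{proof}
Take $s=1$, and let $F_1$ consist of the zero map and the identity.
In the inductive step, $P=\{0\}\cup\{X/a^2:a\in[N]\}$.
Put $D=((N+1)!)^2$.
If $\tau$ is constant on the progression $u,u+d,\dots,u+Dd$, then \eqref{eq_vdw} holds with $z=Dd$.
So we may take $W=D\cdot w\big(D+1,(r+1)^{N^2}\big)$, where $w(\ell,q)$ is the van der Waerden number for $\ell$-term progressions and $q$ colors.
By Gowers's bound \cite{Gowers},
\[
w(\ell,q)\le 2^{2^{q^{2^{2^{\ell+9}}}}}\qquad(q\ge2).
\]
Thus $W+N$ is at most a fixed number of iterated exponentials of $N+r$.
After $r$ steps we reach $n=r+1$, with $N$ at most a tower of height $O(r)$.

Extend a given coloring of $[2N^2]$ to $\N$ arbitrarily, and take $t=N$ in the proof of Theorem~\ref{thm_main}.
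Then $x_0>N\ge x_1\ge2$ and $x_0+x_1\le x_0x_1\le2N^2$, so $T=2N^2$ works.
\end{proof}

\section{Extension to integral domains}\label{sec_domains}
Moreira extended his theorem to integral domains in which every non-zero ideal has finite index \cite[Theorem 7.5]{Moreira}.
That hypothesis makes dilations preserve piecewise syndeticity, and our argument has no need of it.
For earlier results in semirings of polynomials, see \cite{Alweiss,Bowen}.
In this section $R$ is an infinite integral domain with field of fractions $K$.

\begin{theorem}\label{thm_domain}
For $1\le k\le s$, let $F_k$ be a finite set of maps $R^k\to R$, each of which is given by a polynomial in $K[X]$ vanishing at $0$ whenever its first $k-1$ arguments are fixed.
Then every finite coloring of $R$ has a color class $C$ such that \eqref{eq_pattern} holds for infinitely many $(x_0,\dots,x_s)\in(R\setminus\{0\})^{s+1}$.
\end{theorem}

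In place of Theorem~\ref{thm_pvdw} we quote the polynomial Hales--Jewett theorem, from which the analogue of Corollary~\ref{cor_finite} follows in the standard way.

\begin{theorem}[Bergelson and Leibman \cite{BL99}, in the form of \cite{Walters}]\label{thm_phj}
For every non-empty finite set $E$ and all $d,q\in\N$ there is $M\in\N$ with the following property.
Let $I=[M]\cup[M]^2\cup\dots\cup[M]^d$.
For every $q$-coloring of $E^I$ there are $v\in E^I$ and a non-empty $\gamma\subset[M]$ such that all the words $v(c_1,\dots,c_d)$, with $c_1,\dots,c_d\in E$, have the same color.
Here $v(c_1,\dots,c_d)$ is obtained from $v$ by writing $c_\ell$ in every position of $\gamma^\ell$, for each $\ell\in[d]$.
\end{theorem}

\begin{corollary}\label{cor_domain}
Let $P\subset K[X]$ be a finite set of polynomials vanishing at $0$, let $q\in\N$ and let $m\in R\setminus\{0\}$.
There is a finite set $W\subset R$ such that, for every $q$-coloring $\tau$ of $R$ and every $t\in R$, some $u\in t+W$ and some non-zero $z\in W\cap mR$ satisfy $p(z)\in R$ and $\tau(u+p(z))=\tau(u)$ for all $p\in P$.
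\end{corollary}

\begin{proof}
Choose a non-zero $D\in mR$ such that every $p(DX)$ lies in $R[X]$.
Let $d$ bound the degrees of these polynomials, and let $E$ consist of $0$ and their coefficients.
Take $M$ from Theorem~\ref{thm_phj}.
As $R$ is infinite, we can choose $e_1,\dots,e_M\in R$ in turn so that no non-empty subsum vanishes.
Color $v\in E^I$ by $\tau(t+\phi(v))$, where
\[
\phi(v)=\sum_{(i_1,\dots,i_\ell)\in I}v_{(i_1,\dots,i_\ell)}\,e_{i_1}\cdots e_{i_\ell}.
\]
For the resulting $v$ and $\gamma$, put $y=\sum_{i\in\gamma}e_i$ and $u=t+\phi(v(0,\dots,0))$.
Then $t+\phi(v(c_1,\dots,c_d))=u+\sum_\ell c_\ell y^\ell$, so $u$ and $z=Dy$ are as required.
Both $u-t$ and $z$ lie in a finite set that does not depend on $\tau$ or $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_domain}]
A chain now means a finite sequence of non-zero elements, each dividing the next, and \eqref{eq_stable} is required for all subsequences $a_0,\dots,a_k$.
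We claim that for each $n$ there is a finite $S\subset R$ such that, for every $t\in R$, there is a stable pair $(x,A)$ with $x\in t+S$ and $A$ a chain of length $n$ in $S$.
For $n=1$ take $S=\{1\}$.
The inductive step is that of Proposition~\ref{prop_chain}, with $S$ in place of $[N]$, with $m$ the product of the non-zero elements of $S$, and with Corollary~\ref{cor_domain} in place of Corollary~\ref{cor_finite}.
It shows that $S\cup W\cup(W+S)$ works for $n+1$.

The pigeonhole argument of Section~\ref{sec_reduction} now gives, for each $t\in R$, a tuple satisfying \eqref{eq_pattern} for some color class.
Here $x_1,\dots,x_s\ne0$, and $x_0=a(t+b)$ with $a,b\in S$ and $a\neq0$.
Each value of $x_0$ arises from only finitely many $t$.
So infinitely many non-zero values occur, and infinitely many of the tuples share a color class.
\end{proof}

\end{document}
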